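\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\allowdisplaybreaks

\begin{document}

\title{\bf Rising thermals and sharp exponential growth for the 3D axially symmetric Boussinesq system with zero thermal diffusivity}
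\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case order of growth of axially symmetric, swirl-free solutions to the viscous Boussinesq system in $\R^3$ without thermal diffusion. For smooth data with integrable temperature, and with no sign condition, the Lipschitz norm of the velocity is bounded in time average and every Sobolev norm grows at most exponentially. The previous bound for the higher norms was double exponential. We then construct smooth, arbitrarily small traveling waves with compactly supported temperature: thermals which rise forever without change of shape, in the presence of inertia and without surface tension. These waves show that the exponential bound is sharp on every ball of our data space, in which the velocity is measured in $L^3$ and in homogeneous Sobolev norms. They also show that a generic solution in this space exceeds any prescribed sub-exponential rate along a sequence of times.
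\end{abstract}

\tableofcontents

\section{Introduction}

We study the Boussinesq system with viscosity and without thermal diffusion,
\begin{equation}\label{Bous}
\left\{\begin{aligned}
&\p_tv+v\cdot\na v-\Delta v+\na P=\rho e_3,\qquad (t,x)\in\R_+\times\R^3,\\
&\p_t\rho+v\cdot\na\rho=0,\qquad \operatorname{div}v=0,\\
&(v,\rho)|_{t=0}=(v_0,\rho_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $P$ and the temperature fluctuation $\rho$, and $e_3=(0,0,1)$. Viscosity damps $v$, but $\rho$ is only rearranged and keeps driving the flow. A basic question is how fast this rearrangement can create small scales.

In two dimensions, global regularity is due to Chae \cite{Chae} and Hou--Li \cite{HL}. For $\na\rho$ in a bounded domain, Ju \cite{Ju} proved the bound $e^{Ct^2}$. Kukavica--Wang \cite{KW} improved it to $e^{Ct}$, also on the torus; see also \cite{KMZ}. Kiselev--Park--Yao \cite{KPY} obtained algebraic lower bounds under a symmetry and sign condition, and observed that this condition excludes exponential growth.

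In three dimensions, axially symmetric solutions without swirl are global by Abidi--Hmidi--Keraani \cite{AHK} and Hmidi--Rousset \cite{HR}. Their long time behavior was studied by Li \cite{Li}. For $H^m$ data he proved
\begin{equation}\label{Li}
\|\na\rho(t)\|_{L^p}\les\exp(t^M),\qquad \|\na^m(v,\rho)(t)\|_{L^2}^2\les\exp\big(\exp(t^M)\big)
\end{equation}
for some $M>0$. Any $M>4/5$ is allowed under a sign condition modeled on \cite{KPY}. He also pointed out the large gap between the known upper and lower bounds. We close this gap for general data, that is, when no sign condition is imposed.

Exponential growth requires a strain which does not die out. In the whole space the natural candidate is a warm blob rising with a fixed shape. If inertia is dropped, the ball of Hadamard \cite{Had} and Rybczy\'nski \cite{Ryb} is such a solution; see \cite{Mec,BM} for its analysis in the transport--Stokes system. Inertia deforms the ball \cite{TA}, and miscible drops are observed to turn into expanding rings \cite{KHA}. Steady drops for the Navier--Stokes equations were constructed by Eiter--Kyed--Shibata \cite{EKS} when surface tension holds the drop together. System \eqref{Bous} has no such restoring force, and we know of no earlier construction of a traveling wave with compactly supported temperature for it.

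\subsection{The axisymmetric system in cylindrical coordinates}

Put $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. Throughout the paper, scalars depend only on $(r,z)$, and velocities are divergence-free fields of the form $v_r(r,z)e_r+v_z(r,z)e_3$. The vorticity $\omega=\p_zv_r-\p_rv_z$ and the quotient $\Omega=\omega/r$ satisfy
\begin{align}
\p_t\omega+v\cdot\na\omega-\Big(\Delta-\frac1{r^2}\Big)\omega&=\frac{v_r}{r}\,\omega-\p_r\rho,\label{om}\\
\p_t\Omega+v\cdot\na\Omega-\Delta_5\Omega&=-\frac{\p_r\rho}{r},\qquad \Delta_5=\p_r^2+\frac3r\p_r+\p_z^2.\label{Om}
\end{align}
The operator $\Delta_5$ is the Laplacian of $\R^5=\R^4\times\R$ acting on functions of $(r,z)$. We use the following notation.
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $\PP$ is the Leray projection, and $A\les A'$ means $A\le CA'$.
\item $s=|x|$, $\mu=z/s$ and $B=\{s\le2\}$. The surface measure of the sphere $\{s=R\}$ is $\delta_R$.
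\item For an integer $m\ge3$, $\X^m$ is the Banach space of pairs $(v,\rho)$ with the above symmetry and
\[
\|(v,\rho)\|_{\X^m}=\|v\|_3+\|\na v\|_{H^{m-1}}+\|\rho\|_1+\|\rho\|_{H^m}<\infty.
\]
\item $K(v,\rho)=\|v\|_3+\|\na v\|_{H^2}+\|\rho\|_1+\|\rho\|_\infty$. A constant $C_0$ depends only on an upper bound for $K(v_0,\rho_0)$.
\item A \emph{solution} is a pair in $L^\infty_{loc}([0,\infty);\X^m)$ such that $\rho_0$ is transported by the flow of $v$ and
$v=e^{t\Delta}v_0+\int_0^te^{(t-t')\Delta}\PP(\rho e_3-v\cdot\na v)\,dt'$.
\end{itemize}

\subsection{Main results}

The first theorem replaces both estimates in \eqref{Li} by a single exponential when $\rho_0$ is integrable.

\begin{theorem}\label{T1}
For every $(v_0,\rho_0)\in\X^m$, $m\ge3$, system \eqref{Bous} has a unique global solution, and
\begin{equation}\label{Lip}
\int_0^t\|\na v\|_\infty\,dt'\le C_0(1+t).
\end{equation}
Moreover, for $t\ge0$ and $1\le p\le\infty$,
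\begin{equation}\label{upper}
\|\na\rho(t)\|_p\le e^{C_0(1+t)}\|\na\rho_0\|_p,\qquad
\|\na v(t)\|_{H^{m-1}}+\|\rho(t)\|_{H^m}\le C_me^{C_mt},
\end{equation}
where $C_m$ depends only on $m$ and an upper bound for $\|(v_0,\rho_0)\|_{\X^m}$.
\end{theorem}

The second theorem is the core of the paper. It shows in particular that no smallness assumption in $\X^m$ forces the velocity to decay.

\begin{theorem}\label{T2}
Let $m\ge3$ and $\delta>0$. There are $c>0$ and a smooth pair $(v^*,\rho^*)$ with $\|(v^*,\rho^*)\|_{\X^m}<\delta$ such that
\[
(v,\rho)(t,x)=(v^*,\rho^*)(x-cte_3)
\]
solves \eqref{Bous}. The profile has the following properties.
\begin{itemize}
\item[(i)] $\rho^*\in C_c^\infty(\R^3\setminus\{r=0\})$ and $\int\rho^*dx>0$.
\item[(ii)] $v^*\in L^p$ for all $p>2$, and $\na v^*\in H^k$ for all $k$.
\item[(iii)] There are a point $x^*$ on the axis and $\sigma>0$ with $v^*(x^*)=ce_3$ and $\na v^*(x^*)=\operatorname{diag}(\frac\sigma2,\frac\sigma2,-\sigma)$.
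\end{itemize}
\end{theorem}

The wave consists of a thin warm shell around a slightly cold core. Its hyperbolic point $x^*$ makes both estimates in \eqref{upper} sharp.

\begin{theorem}\label{T3}
Let $m\ge3$ and $\delta>0$. There are $\sigma,\kappa>0$ for which the following statements hold.
\begin{itemize}
\item[(i)] For every $T>0$ there are $C_c^\infty$ data with $\|(v_0,\rho_0)\|_{\X^m}\le\delta$ and
\[
\|\na^m\rho(T)\|_2\ge\kappa e^{m\sigma T}.
\]
\item[(ii)] For every $T>0$ and $1\le p\le\infty$ there are $C_c^\infty$ data with $K(v_0,\rho_0)\le\delta$, $\rho_0\ne0$ and
\[
\|\na\rho(T)\|_p\ge\tfrac13e^{\sigma T}\|\na\rho_0\|_p.
\]
\end{itemize}
Furthermore:
\begin{itemize}
\item[(iii)] If $\Lambda:\R_+\to[1,\infty)$ satisfies $t^{-1}\log\Lambda(t)\to0$ as $t\to\infty$, then the data for which
\[
\limsup_{t\to\infty}\frac{\|\na^m\rho(t)\|_2}{\Lambda(t)}=\infty
\]
form a dense $G_\delta$ subset of $\X^m$.
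\end{itemize}
\end{theorem}

Thus, on every ball of $\X^m$ centered at the origin,
\[
\log\ \sup_{\|(v_0,\rho_0)\|_{\X^m}\le\delta}\|\rho(t)\|_{H^m}\simeq t\qquad\text{as }t\to\infty.
\]

\begin{remark}\label{scope}
The space $\X^m$ measures $v_0$ in $L^3$ rather than in $L^2$ because a rising thermal has a wake of infinite energy; see Remark \ref{wake}. The data in Theorem \ref{T3} (i) and (ii) have finite energy, but it is not bounded uniformly in $T$. Statement (iii) concerns the whole space $\X^m$. We do not prove that one fixed solution of finite energy grows exponentially, and we do not study the stability of the waves.
\end{remark}

\subsection{Strategy of the proof}

For \eqref{Lip} we begin with the linear growth of the dissipation $\int_0^t\|\na v\|_2^2$. The good unknown of \cite{HR}, estimated as in \cite{Li}, turns this into an averaged bound for the stretching rate $v_r/r$. We then differentiate a small power of $\|\omega\|_{64}$, in the spirit of Foias--Guillop\'e--Temam \cite{FGT}, and obtain
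\[
\int_0^t\|\omega\|_{64}^{8/7}dt'\les1+t.
\]
The gain in the exponent $8/7$ pays for the passage from $\|\omega\|_{64}$ to $\|\na v\|_\infty$ on each unit time interval.

The waves are perturbations of Stokes flows. A wave is invariant under vertical translations, so the linearized problem has a one-dimensional cokernel. The first inertial correction must be orthogonal to it, which fails for a single ball. We start instead from two concentric balls of radii $a$ and $1$. Compound drops of this kind are classical when the interfaces are kept spherical by surface tension \cite{SO}. Here the radius $a$ is a free parameter, and the obstruction is an explicit multiple of a polynomial $Q(a)$ which changes sign in $(0,1)$.

It remains to invert the linearized operator modulo translations at a root of $Q$. This operator is triangular on polynomials in $\mu$, with $2\times2$ diagonal blocks, and some of these blocks do degenerate for particular values of $a$. We exclude this at our root by an algebraic argument: $Q$ is irreducible, and the determinants are easily seen to be nonzero at a conjugate root. One application of Schauder's theorem then adds inertia and smooths the temperature at the same time.

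For Theorem \ref{T3} we place a fast oscillation of $\rho_0$ at the hyperbolic point, a standard device in hydrodynamic instability \cite{FV}. Since the waves can be arbitrarily small and arbitrarily far away, a Baire category argument applies; see \cite{DE} for arguments of this type for the Euler equations.

Section \ref{S2} collects the tools, and Section \ref{S3} contains the proofs.

\section{Preliminary}\label{S2}

For $C_c^\infty$ data, system \eqref{Bous} has a global solution in $C([0,\infty);H^k)$ for every $k$, by \cite{HR} and propagation of regularity. Such data are dense in $\X^m$. To see this, cut off, restore the divergence condition with the Bogovskii operator, mollify, and average over the isometries that fix the axis pointwise. The next lemma lists the known estimates that we need.

\begin{lemma}\label{known}
Let $v$ and $\rho$ belong to $H^k$ for every $k$.
\begin{itemize}
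\item[(i)] \emph{(\cite[Section 3]{HR})} The operators $\cL=\Delta_5^{-1}r^{-1}\p_r$ and $\tilde\cL=\Delta_5^{-1}r^{-1}\p_z$ are bounded on axisymmetric $L^p$ functions for $2\le p<\infty$, and
\[
\cL(v\cdot\na\rho)=\frac{\rho v_r}r-\p_z\tilde\cL(\rho v_r)+\p_z\cL(\rho v_z).
\]
\item[(ii)] \emph{(\cite{SY})} $|v_r/r|\les|x|^{-2}*|\Omega|$. Hence $\|v_r/r\|_\infty\les\|\Omega\|_2^{1/2}\|\Omega\|_6^{1/2}$.
\item[(iii)] \emph{(\cite{KP})} $\|[\na^k,v\cdot\na]g\|_2\les\|\na v\|_\infty\|\na^kg\|_2+\|\na g\|_\infty\|\na^kv\|_2$ for $k\ge1$.
\item[(iv)] \emph{(\cite[Theorem 7.3]{LR})} The map $f\mapsto\int_0^t\na^2e^{(t-t')\Delta}f\,dt'$ is bounded on $L^2_tL^q_x$ for $1<q<\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}[Stability]\label{stab}
Let $(v,\rho)$ be a solution. Let $(\bar v,\bar\rho)\in L^\infty(0,T;\X^3)$ solve \eqref{Bous} with additional forces $F$ and $G$ in the two equations. Suppose that
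\[
d:=\|v_0-\bar v_0\|_\infty+\|\na(v_0-\bar v_0)\|_2+\|\rho_0-\bar\rho_0\|_2+\|(F,G)\|_{L^1_TL^2}\le1.
\]
Put $h=e^{t\Delta}(v_0-\bar v_0)$ and $w=v-\bar v-h$. Then
\[
\|(w,\rho-\bar\rho)\|_{L^\infty_TL^2}+\|\na w\|_{L^2_TL^2}\le Cd,
\]
where $C$ depends only on $T$ and the norm of $(\bar v,\bar\rho)$ in $L^\infty(0,T;\X^3)$.
\end{lemma}

\begin{proof}
By Duhamel's formula, $w\in C_TL^2\cap L^2_TH^2$ and $w(0)=0$. The differences satisfy
\begin{align*}
\p_tw+v\cdot\na w-\Delta w+\na P&=(\rho-\bar\rho)e_3-(w+h)\cdot\na\bar v-(\bar v+h+w)\cdot\na h-F,\\
(\p_t+v\cdot\na)(\rho-\bar\rho)&=-(w+h)\cdot\na\bar\rho-G.
\end{align*}
We have $\|h\|_\infty+\|\na h\|_2\le d$, while $\bar v$ is bounded and $\na(\bar v,\bar\rho)$ is bounded in $L^2\cap L^\infty$. Also $|\int(w\cdot\na h)\cdot w|\le\|h\|_\infty\|w\|_2\|\na w\|_2$. The $L^2$ energy estimate and Gr\"onwall's inequality give the result.
\end{proof}

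We now turn to steady flows. For a velocity $u$ define
\[
W[u](x)=2\int_0^1t\,u_3(tx_1,tx_2,x_3)\,dt,\qquad \widetilde W[u]=W[u]-u_3(0).
\]
Both maps are bounded on the H\"older spaces of $B$. The Stokes stream function of $u$ is $r^2W/2$, where $W=W[u]$. Thus
\begin{equation}\label{W}
u_r=-\frac r2\p_zW,\qquad u_z=W+\frac r2\p_rW,\qquad\Omega=-\frac12\Delta_5W,
\end{equation}
and for every constant $\gamma$,
\begin{equation}\label{stream}
(u-\gamma e_3)\cdot\na\big(r^2(W-\gamma)\big)=0.
\end{equation}
Let $S\varrho=\mathbf G*\varrho$, where $\mathbf G(x)=\frac1{8\pi}\big(\frac{e_3}{s}+\frac{zx}{s^3}\big)$. This is the decaying solution of $-\Delta u+\na P=\varrho e_3$. Taking the curl gives
\begin{equation}\label{bih}
\Delta_5^2W[S\varrho]=-\frac2r\p_r\varrho.
\end{equation}
With $s_<=\min(s,R)$ and $s_>=\max(s,R)$, set
\begin{align*}
g_k(s,R)&=\frac1{2k+3}\Big(\frac{s_<^k\,s_>^{-k-1}}{2k+1}-\frac{s_<^{k+2}s_>^{-k-3}}{2k+5}\Big),\\
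H_k(s,R)&=R^{-k}\p_R\big(R^{k+3}g_k\big)=
\begin{cases}\dfrac{2s^kR^{1-k}}{(2k+1)(2k+3)},&s\le R,\\[3mm]
\dfrac{R^{k+2}s^{-k-1}}{2k+1}-\dfrac{R^{k+4}s^{-k-3}}{2k+3},&s\ge R.\end{cases}
\end{align*}

\begin{lemma}\label{pot}
Fix $R_0>0$. Let $R,R'\in[R_0,2]$, and let $\eta=\eta(\mu)$ be bounded. All norms below are taken on $B$.
\begin{itemize}
\item[(i)] $\|S(\eta\delta_R)\|_{C^{3/4}}\les\|\eta\|_{L^\infty}$ and $\|S(\eta\delta_R)-S(\eta\delta_{R'})\|_{C^0}\les|R-R'|^{3/4}\|\eta\|_{L^\infty}$.
\item[(ii)] If $|\nu|\le1$, $\nu$ is supported in $\{R_0\le s\le2\}$, and $\{\nu\neq0\}$ meets every ray from the origin in a set of length at most $l$, then $\|S\nu\|_{C^{3/4}}\les l$.
\item[(iii)] If $|\nu|\le1$ and $\nu$ is supported in $B\cap\{r\le\ve\}$, then $\|S\nu\|_{C^{3/4}}\les\ve^{5/4}$.
\item[(iv)] If $R_0<R<2$, then as $\ve\to0$,
\[
\big\|\ve^{-1}S\big(\mathbf 1_{s<R+\ve\eta}-\mathbf 1_{s<R}\big)-S(\eta\delta_R)\big\|_{C^{1/2}}\les\ve^{1/4},
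\]
uniformly for $\eta$ in bounded sets of $L^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $|\mathbf G(x)|\les|x|^{-1}$ and
\[
|\mathbf G(x)-\mathbf G(x')|\les|x-x'|^{3/4}\big(|x|^{-7/4}+|x'|^{-7/4}\big).
\]
For unit vectors $e,e'$ and $t\ge0$ one has $|te'-se|\ge\frac s2|e-e'|$, and $|e-e'|^{-7/4}$ is integrable over $e\in\mathbb S^2$. Integration in polar coordinates gives (i) and (ii). It also shows that the difference in (iv) is $O(1)$ in $C^{3/4}$ and $O(\ve^{3/4})$ in $C^0$, so (iv) follows by interpolation. For (iii), integrating $|x-y|^{-7/4}$ in $y_3$ leaves the integral of $|(x_1-y_1,x_2-y_2)|^{-3/4}$ over a disc of radius $\ve$.
\end{proof}

\begin{lemma}\label{green}
Let $p_k$ be the Gegenbauer polynomial $C_k^{3/2}$.
\begin{itemize}
\item[(i)] For $f\in C_c^\infty(0,\infty)$, the decaying solution of $\Delta_5^2W=2f(s)p_k(\mu)$ in $\R^5$ is
\[
W=p_k(\mu)\int_0^\infty R^4g_k(s,R)f(R)\,dR.
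\]
If $k=1$, the formula gives a bounded solution whenever $f$ is smooth, vanishes near $0$, and $s^4f$ is bounded.
\item[(ii)] On each sphere centered at the origin, $W[S(\mu^k\delta_R)]$ equals $H_k(s,R)\mu^k$ plus a polynomial in $\mu$ of degree less than $k$. For $k=0$ there is no remainder, and
\begin{equation}\label{ball}
W[S\mathbf 1_{s<R}]=\frac{R^2}3-\frac{s^2}{15}\quad(s\le R),\qquad W[S\mathbf 1_{s<R}]=\frac{R^3}{3s}-\frac{R^5}{15s^3}\quad(s\ge R).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function $p_k(\mu)$ is a spherical harmonic on $\mathbb S^4$, so $\Delta_5(s^jp_k)=(j-k)(j+k+3)s^{j-2}p_k$. Since $g_k$ is $C^1$ across $s=R$,
\[
-\Delta_5(g_kp_k)=\frac{2s_<^ks_>^{-k-3}}{2k+3}p_k,\qquad\Delta_5^2(g_kp_k)=2R^{-4}\delta(s-R)p_k.
\]
Uniqueness follows from Liouville's theorem. The last assertion in (i) holds because $\int_0^\infty g_1(s,R)\,dR$ is finite and independent of $s$.

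For (ii), take first $\varrho=\alpha(s)\mu^k$ with $\alpha\in C_c^\infty(0,\infty)$. As $r^{-1}\p_r=s^{-1}\p_s-\mu s^{-2}\p_\mu$, the right side of \eqref{bih} is $2(k\alpha/s^2-\alpha'/s)\mu^k$. Expand $\mu^k$ in $p_0,\dots,p_k$ and apply (i). After an integration by parts, the coefficient of $\mu^k$ in $W$ is
\[
\int\alpha\big(kR^2g_k+\p_R(R^3g_k)\big)dR=\int\alpha(R)H_k(s,R)\,dR.
\]
Let $\alpha$ concentrate at one radius and use Lemma \ref{pot} (i). Integrating $H_0$ in $R$ gives \eqref{ball}.
\end{proof}

\section{Proof of main results}\label{S3}

\subsection{The Lipschitz norm of the velocity}

\begin{proposition}\label{PLip}
For $C_c^\infty$ data, estimate \eqref{Lip} holds. In addition, $\int_0^T\|\na^2v\|_{64}\,dt$ is bounded in terms of $T$ and an upper bound for $K(v_0,\rho_0)$.
\end{proposition}

\begin{proof}
All Lebesgue norms of $\rho$ are conserved.

\emph{Step 1. The dissipation.} Let $h=e^{t\Delta}v_0$ and $w=v-h$. Then $\|h\|_4+\|\na h\|_2\le C_0$. The $L^3$ energy estimate for the heat equation and the inequality $\|h\|_5^5\les\|h\|_3^2\|\na|h|^{3/2}\|_2^2$ give $\int_0^\infty\|h\|_5^5dt\le C_0$. Now
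\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2&=\int\big((w+h)\cdot\na w\big)\cdot h\,dx+\int\rho w_3\,dx\\
&\les\|h\|_5\|w\|_2^{2/5}\|\na w\|_2^{8/5}+\big(\|h\|_4^2+\|\rho\|_{6/5}\big)\|\na w\|_2.
\end{align*}
Hence $\frac d{dt}\|w\|_2^2+\|\na w\|_2^2\le C\|h\|_5^5\|w\|_2^2+C_0$, and
\begin{equation}\label{diss}
\int_0^t\|\na v\|_2^2\,dt'\le C_0(1+t).
\end{equation}

\emph{Step 2. The stretching rate.} The first estimate of this step is that of \cite[Proposition 3.2]{Li}. By \eqref{Om}, the function $L=\Omega-\cL\rho$ satisfies
\[
\p_tL+v\cdot\na L-\Delta_5L=\cL(v\cdot\na\rho)-v\cdot\na\cL\rho.
\]
Multiply by $L$, and use $\int r^{-1}L\p_rL\,dx\le0$ and Lemma \ref{known} (i):
\[
\frac12\frac d{dt}\|L\|_2^2+\|\na L\|_2^2\les\|\rho\|_3\Big(\Big\|\frac{v_r}r\Big\|_2\|L\|_6+\|v\|_6\|\na L\|_2\Big)\le C_0\|\na v\|_2\|\na L\|_2.
\]
We have $\|L(0)\|_2\le C_0$. Therefore $Z:=1+\|\na v\|_2^2+\|\na L\|_2^2$ satisfies
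\begin{equation}\label{Z}
\int_0^tZ\,dt'\le C_0(1+t).
\end{equation}
Poincar\'e's inequality on horizontal discs gives
\[
\|L\|_2^2\les\|\na L\|_2^2+\int_{r>1}L^2dx\les\|\na L\|_2^2+\|\omega\|_2^2+\|\rho\|_2^2.
\]
Thus $\|\Omega\|_2+\|\Omega\|_6\le C_0Z^{1/2}$, and Lemma \ref{known} (ii) yields $\|v_r/r\|_\infty\le C_0Z^{1/2}$.

\emph{Step 3. A high Lebesgue norm of the vorticity.} Let $q=64$. Multiply \eqref{om} by $\omega^{q-1}$. The buoyancy term equals $\int\rho\big((q-1)\omega^{q-2}\p_r\omega+\omega^{q-1}/r\big)dx$. It is absorbed by the dissipation up to $C\int\rho^2\omega^{q-2}dx$. By Sobolev's inequality,
\[
\frac d{dt}\|\omega\|_q^q+c\|\omega\|_{3q}^q\le C_0Z^{1/2}\|\omega\|_q^q+C_0\|\omega\|_q^{q-2}.
\]
Interpolating $L^q$ between $L^2$ and $L^{3q}$, and using $\|\omega\|_2\le Z^{1/2}$, we find
\[
\|\omega\|_{3q}^q\ge\|\omega\|_q^q\big(\|\omega\|_qZ^{-1/2}\big)^{\frac{4q}{3q-6}}\ge\|\omega\|_q^q\Big(\big(\|\omega\|_qZ^{-1/2}\big)^{4/3}-1\Big).
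\]
Hence $Y=(1+\|\omega\|_q^q)^{1/q}$ satisfies $Y'+cY^{7/3}Z^{-2/3}\le C_0Z^{1/2}Y$. In terms of $y=Y^{8/7}$ this reads
\[
(y^{1/2})'+cy^{5/3}Z^{-2/3}\le C_0Z^{1/2}y^{1/2}.
\]
By Young's inequality, $2y\le cy^{5/3}Z^{-2/3}+CZ$ and $C_0Z^{1/2}y^{1/2}\le y+C_0^2Z$. Therefore
\begin{equation}\label{y}
(y^{1/2})'+y\le C_0Z,\qquad\int_0^ty\,dt'\le C_0(1+t).
\end{equation}

\emph{Step 4. Unit time intervals.} For an integer $j\ge0$ put
\[
z_j=\int_{\max(j-1,0)}^{j+1}(Z+y)\,dt\ge1.
\]
Integrate the first inequality in \eqref{y} and average over starting times in $[j-1,j]$; for $j=0$, start at $t=0$. This gives $Y\le C_0z_j^{7/4}$ on $[j,j+1]$. Since $\|\na v\|_q\les Y$ and $\|v\|_\infty\les Z^{1/2}+Y$, we get
\[
\|v\cdot\na v\|_{L^2(j,j+1;L^q)}\le C_0z_j^{7/2}.
\]
Apply Duhamel's formula from time $j$. The estimate $\|\na^2e^{t\Delta}v(j)\|_q\les t^{-1/2}Y(j)$ and Lemma \ref{known} (iv) give
\[
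\int_j^{j+1}\|\na^2v\|_q\,dt\le C_0z_j^{7/2}.
\]
This proves the second assertion. Finally, $\int_j^{j+1}Y\,dt\le z_j^{7/8}$ and $\|\na v\|_\infty\les Y^{1-3/q}\|\na^2v\|_q^{3/q}$, so
\[
\int_j^{j+1}\|\na v\|_\infty\,dt\le C_0z_j^{\frac78\cdot\frac{61}{64}+\frac72\cdot\frac3{64}}=C_0z_j^{511/512}\le C_0z_j.
\]
Sum over $j\le t$ and use \eqref{Z} and \eqref{y}.
\end{proof}

\subsection{Higher-order estimates: proof of Theorem \ref{T1}}

Assume first that the data are in $C_c^\infty$. The first estimate in \eqref{upper} follows from \eqref{Lip} and the transport equation for $\na\rho$. For $1\le k\le m$, Lemma \ref{known} (iii) gives
\begin{align*}
\frac d{dt}\|\na^kv\|_2^2&\les\|\na v\|_\infty\|\na^kv\|_2^2+\|\na^{k-1}\rho\|_2^2,\\
\frac d{dt}\|\na^k\rho\|_2&\les\|\na v\|_\infty\|\na^k\rho\|_2+\|\na\rho\|_\infty\|\na^kv\|_2.
\end{align*}
In the first line the viscosity has absorbed one derivative of $\rho$. We apply Gr\"onwall's inequality to the two lines separately, so that $\|\na\rho\|_\infty$ occurs only in a source term. If $\|\na^{k-1}\rho\|_2$ is exponentially bounded, then so is $\|\na^kv\|_2$ by the first line, and then so is $\|\na^k\rho\|_2$ by the second. Induction on $k$ proves \eqref{upper}.

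General data are limits in $\X^m$ of $C_c^\infty$ data. By Step 1 above and \eqref{upper}, the approximating solutions are bounded in $L^\infty(0,T;\X^m)$ for every $T$. They converge by Lemma \ref{stab}, which also gives uniqueness. The bounds of Proposition \ref{PLip} and the second bound in \eqref{upper} pass to the limit by lower semicontinuity. The first bound in \eqref{upper} follows again from \eqref{Lip}. \qed

\begin{remark}
Integrability of $\rho_0$ was used only in \eqref{diss}. For data in $H^m\times H^m$, the energy inequality gives \eqref{diss} with $(1+t)^2$ on the right. The same proof then improves both bounds in \eqref{Li} to $\exp(Ct^2)$.
\end{remark}

\subsection{A compound drop and its inertial correction}\label{drop}

We look for a wave of the form $(v,\rho)=\ve(u,\varrho)(x-\ve\gamma te_3)$ with $\ve>0$ small. The profile must satisfy
\begin{align}
-\Delta u+\na P+\ve(u-\gamma e_3)\cdot\na u&=\varrho e_3,\label{st1}\\
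(u-\gamma e_3)\cdot\na\varrho&=0.\label{st2}
\end{align}
We first describe a family of solutions for $\ve=0$. For $0<a<1$ define the positive numbers
\begin{align*}
E&=a(1+a),& U&=1+a-a^2N=(1-a)^2(1+3a+a^2),\\
N&=4-a-a^2,& V&=2N-E(5-3a^2)=(1-a)^2(8+9a+3a^2),\\
M&=N-E=2(2+a)(1-a),& M_1&=N-Ea^2=(1-a)(4+3a+2a^2+a^3).
\end{align*}
Put $R_1=a$, $R_2=1$, $d_1=-(1+a)/a^2$, $d_2=N$, and
\[
\varrho_0=\sum_{j=1}^2d_j\mathbf 1_{s<R_j}=N\mathbf 1_{a\le s<1}-\frac U{a^2}\mathbf 1_{s<a}.
\]
Then $\int\varrho_0\,dx=4\pi M/3>0$. Let
\[
u_0=S\varrho_0,\qquad W_0=W[u_0],\qquad\gamma_0=W_0(1)=\frac{5M-M_1}{15}>0,\qquad\phi_0=W_0-\gamma_0.
\]
By \eqref{ball}, $\phi_0$ is the radial $C^{1,1}$ function
\begin{equation}\label{phi0}
15\phi_0(s)=\begin{cases}
U(s^2-a^2)/a^2,&s\le a,\\
4+4E-Ea^2-Ns^2-5Es^{-1}+Ea^2s^{-3},&a\le s\le1,\\
5M(s^{-1}-1)-M_1(s^{-3}-1),&s\ge1.
\end{cases}
\end{equation}
In particular,
\[
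\phi_0(a)=\phi_0(1)=0,\qquad\phi_0'(a)=\frac{2U}{15a}>0,\qquad\phi_0'(1)=-\frac V{15}<0.
\]

There are no other zeros. Indeed, $s^3$ times the middle expression in \eqref{phi0} is a polynomial with at most three positive roots, by Descartes' rule. It is positive at $0$ and increasing at $a$, so its third root lies in $(0,a)$. Likewise, $s^3$ times the last expression has at most two positive roots. It is negative at $0$ and decreasing at $1$, so its second root lies in $(0,1)$. Hence
\begin{equation}\label{sign}
\phi_0>0\ \text{ for }a<s<1,\qquad\phi_0<0\ \text{ for }s<a\text{ and for }s>1.
\end{equation}
By \eqref{stream}, both spheres $\{s=R_j\}$ are stream surfaces of $u_0-\gamma_0e_3$.

The first inertial correction is the velocity $u_1$ defined by
\begin{equation}\label{u1}
\Delta u_1=\PP\big[(u_0-\gamma_0e_3)\cdot\na u_0\big],\qquad\na^2u_1\in L^2,\quad\na u_1\in L^6,\quad u_1(0)=0.
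\end{equation}

\begin{lemma}\label{corr}
We have $W[u_1]=\mu\,b(s)$, where
\[
b(s)=\int_0^\infty g_1(s,R)\phi_0(R)\fm(R)\,dR,\qquad\fm(R)=\sum_{R_j<R}d_jR_j^3.
\]
Moreover,
\begin{equation}\label{obs}
2Nb(1)-(1+a)(5-3a^2)b(a)=\frac{(1-a)^3}{3150}\,Q(a),
\end{equation}
with
\[
Q(a)=4a^9+24a^8+4a^7-336a^6-721a^5+896a^4+3886a^3+2296a^2-2869a-2944.
\]
\end{lemma}

\begin{proof}
Replace $\varrho_0$ for the moment by a radial mollification, keeping $\gamma_0$. Then all fields are smooth. By \eqref{bih},
\[
(\Delta_5W_0)'=2s^{-4}\fm,\qquad\text{where }\ \fm(s)=-\int_0^sR^3\varrho_0'(R)\,dR.
\]
By \eqref{W}, the component of $u_0-\gamma_0e_3$ along $x/s$ is $\phi_0\mu$. Taking the curl of \eqref{u1}, we obtain
\[
\Delta_5^2W[u_1]=(u_0-\gamma_0e_3)\cdot\na\Delta_5W_0=2s^{-4}\phi_0\fm\,\mu.
\]
By Lemma \ref{green} (i), $W[u_1]-\mu b$ is biharmonic in $\R^5$. It is $O(1+s^{1/2})$ by Morrey's inequality and vanishes at the origin, so it is zero. When the mollification is removed, $u_0$ converges in $L^\infty\cap\dot H^1$, hence $u_1$ converges locally uniformly. The function $\fm$ converges boundedly almost everywhere. This proves the formula for $b$.

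We have $105g_1=7s_<s_>^{-2}-3s_<^3s_>^{-4}$. Also $\fm$ equals $0$, $-E$ and $M$ in the three regions of \eqref{phi0}. Therefore
\[
1575\,b(1)=M(7I_1-3I_2)-EI_3,\qquad1575\,b(a)=M(7aI_1-3a^3I_2)-EI_4,
\]
where, by direct integration of \eqref{phi0},
\begin{align*}
I_1&=\int_1^\infty15\phi_0\,s^{-2}ds=\tfrac14(1-a)(-28-11a+6a^2+3a^3),\\
I_2&=\int_1^\infty15\phi_0\,s^{-4}ds=\tfrac16(1-a)(-6-2a+2a^2+a^3),\\
I_3&=\int_a^115\phi_0\,(7s-3s^3)\,ds=\tfrac14(1-a)^4(24+25a-3a^2-5a^3-a^4),\\
I_4&=\int_a^115\phi_0\,(7as^{-2}-3a^3s^{-4})\,ds=\tfrac12(1-a)^4(23+3a-5a^2-a^3).
\end{align*}
Multiply the left side of \eqref{obs} by $3150/(1-a)^3$. The terms containing $I_1$ and $I_2$ contribute
\[
(2+a)(-1472-708a+1475a^2+1224a^3-104a^4-316a^5-49a^6+24a^7+6a^8).
\]
The terms containing $I_3$ and $I_4$ contribute
\[
a(1+a)(1-a)^2(19+73a+55a^2-11a^3-14a^4-2a^5).
\]
The sum of these two polynomials is $Q$.
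\end{proof}

\begin{lemma}\label{Q}
The polynomial $Q$ is irreducible over $\mathbb Q$. It has a simple root $a_*\in(0,1)$ and a real root $\bar a>8/3$.
\end{lemma}

\begin{proof}
Eisenstein's criterion at the prime $5$ applies to
\begin{align*}
Q(1+y)={}&4y^9+60y^8+340y^7+700y^6-805y^5\\
&-5425y^4-4640y^3+7980y^2+11600y+240.
\end{align*}
Thus $Q$ is irreducible and its roots are simple. Finally, $Q(0)<0<Q(1)$, $Q(8/3)<-800$, and the leading coefficient is positive.
\end{proof}

Numerically $a_*\approx0.979$, but we do not use this value.

\subsection{The linearized free boundary operator}

Suppose that the spheres are displaced to $\{s=R_j+\eta_j(\mu)\}$. The first variation of $\widetilde W$ on the displaced surfaces is the operator $\cA$ on $C([-1,1])^2$ given by
\[
(\cA\eta)_i=\phi_0'(R_i)\eta_i+\sum_{j=1}^2d_j\widetilde W[S(\eta_j\delta_{R_j})]\Big|_{s=R_i},\qquad i=1,2.
\]
By Lemma \ref{pot} (i), it is a compact perturbation of an invertible operator. To remove the kernel caused by translations, we set
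\[
\lambda(\eta)=\frac32\int_{-1}^1\mu\,\eta_2(\mu)\,d\mu,\qquad\cB\eta=\cA\eta+\lambda(\eta)\,(0,\mu).
\]

\begin{proposition}\label{inv}
\begin{itemize}
\item[(i)] For every $a\in(0,1)$, the equation $\cB\eta=-(b(a)\mu,b(1)\mu)$ has a solution whose components are polynomials of degree at most one. It satisfies
\begin{equation}\label{lam}
\lambda(\eta)=-\frac{(1-a)^3Q(a)}{6300N}.
\end{equation}
\item[(ii)] For $a=a_*$, the operator $\cB$ is invertible.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{green} (ii), $\cA$ preserves the pairs of polynomials of degree at most $k$. It acts on their coefficients of $\mu^k$ by a $2\times2$ matrix $A_k$. The operator $\cB$ has the same property and the same matrices, except that $A_1$ is replaced by $A_1+\operatorname{diag}(0,1)$.

For $k=0$,
\[
(A_0)_{ij}=\phi_0'(R_i)\delta_{ij}+d_j\big(H_0(R_i,R_j)-H_0(0,R_j)\big).
\]
Since $H_0(s,R)$ does not depend on $s$ for $s\le R$, this matrix is triangular with diagonal entries $\phi_0'(R_i)\ne0$.

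For $k\ge1$ we have $(A_k)_{ij}=\phi_0'(R_i)\delta_{ij}+d_jH_k(R_i,R_j)$. With $n_k=(2k+1)(2k+3)/15$, this is
\begin{equation}\label{Ak}
15n_kA_k=\begin{pmatrix}\frac2a(n_kU-1-a)&2Na^k\\[1mm]
-(1+a)a^k\big(2k+3-(2k+1)a^2\big)&2N-n_kV\end{pmatrix}.
\end{equation}
In particular,
\[
15A_1=\begin{pmatrix}-2aN&2aN\\-E(5-3a^2)&E(5-3a^2)\end{pmatrix}.
\]
Thus $\det\big(A_1+\operatorname{diag}(0,1)\big)=-2aN/15\ne0$, and the equation in (i) has a solution of degree at most one. If $\eta^{(1)}\in\R^2$ is its coefficient of $\mu$, then
\[
A_1\eta^{(1)}+(0,\lambda(\eta))^T=-(b(a),b(1))^T.
\]
Multiply by the left null vector $\big(-(1+a)(5-3a^2),\,2N\big)$ of $A_1$. Together with \eqref{obs}, this gives \eqref{lam}.

We next show that $\det A_k\ne0$ at $a_*$ for every $k\ge2$. By \eqref{Ak}, $\det A_k$ is a nonzero multiple of $P_k^+-P_k^-$, where
\[
P_k^+=N(1+a)a^{2k+1}\big(2k+3-(2k+1)a^2\big),\qquad P_k^-=(n_kU-1-a)(n_kV-2N).
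\]
These are polynomials in $a$ with rational coefficients, and $P_1^+=P_1^-$. Since $Q$ is irreducible, it suffices to prove that $P_k^+\ne P_k^-$ at the conjugate root $\bar a$.

At $a=\bar a>8/3$ we have $N<-5$, $U>0$, $V>0$ and $8(1+a)\le a^2|N|$. Consequently
\[
0<n_kU-1-a\le\tfrac98n_k(U-1-a),\qquad0<n_kV-2N\le n_k(V-2N).
\]
So $0<P_k^-\le\frac98n_k^2P_1^-$. On the other hand,
\[
P_k^+=|N|(1+a)a^{2k+1}\big((2k+1)(a^2-1)-2\big)\ge a^{2k-2}P_1^+\ge7^{k-1}P_1^+.
\]
Now $\frac98n_2^2=\frac{49}8<7$, and $(n_{k+1}/n_k)^2\le(9/5)^2<7$ for $k\ge2$. Hence $P_k^+>P_k^-$ at $\bar a$ for all $k\ge2$.

At $a=a_*$ all diagonal blocks of $\cB$ are therefore invertible, so its range contains every pair of polynomials. Since $\cB$ is Fredholm of index zero, its range is closed. It is thus onto, and hence invertible.
\end{proof}

We shall describe the interfaces as level sets, and need a version of this result for functions on $B$. Let $\cY$ be the space of axisymmetric functions in $C^{1/2}(B)$. For $\zeta\in\cY$ put
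\[
\eta_j[\zeta]=-\frac{\zeta|_{s=R_j}}{\phi_0'(R_j)},\qquad\cK_a\zeta=\sum_{j=1}^2d_j\widetilde W\big[S(\eta_j[\zeta]\delta_{R_j})\big],\qquad\lambda_a(\zeta)=\lambda(\eta[\zeta]),
\]
and
\[
\cJ_a\zeta=\zeta-\cK_a\zeta-\lambda_a(\zeta)\,\psi_a,\qquad\psi_a=\mu\,\frac{\max(s-a,0)}{1-a}.
\]

\begin{lemma}\label{J}
There is a compact interval $I\subset(0,1)$, with $a_*$ in its interior, on which $\cJ_a:\cY\to\cY$ is invertible and depends continuously on $a$ in norm. The number $\lambda_a\big(\cJ_a^{-1}(\mu b)\big)$ is nonzero at both endpoints of $I$ and has opposite signs there.
\end{lemma}

\begin{proof}
By Lemma \ref{pot} (i), $\cK_a$ is bounded from $\cY$ to $C^{3/4}(B)$, and $\|\cK_a-\cK_{a'}\|_{\cY\to C^0}\les|a-a'|^{1/2}$ near $a_*$. Thus $\cK_a$ is compact on $\cY$, and it is norm continuous in $a$ by interpolation. The same is true of the rank-one term.

The pair of traces of $\cJ_a\zeta$ on the two spheres is $-\cB\eta[\zeta]$. If $\cJ_{a_*}\zeta=0$, then $\eta[\zeta]=0$ by Proposition \ref{inv} (ii), and hence $\zeta=0$. By the Fredholm alternative and continuity, $\cJ_a$ is invertible near $a_*$.

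Let $\eta$ be the solution from Proposition \ref{inv} (i), and set
\[
\zeta=\mu b+\sum_jd_j\widetilde W[S(\eta_j\delta_{R_j})]+\lambda(\eta)\psi_a.
\]
Taking traces gives $\eta[\zeta]=\eta$, so $\cJ_a\zeta=\mu b$. Therefore $\lambda_a(\cJ_a^{-1}(\mu b))$ is given by \eqref{lam}, which changes sign at the simple root $a_*$.
\end{proof}

\subsection{Steady flows at small Reynolds number}

We now solve \eqref{st1} for a given force. The Fourier norm in the proof is of the type used in \cite{CK}.

\begin{lemma}\label{NS}
Let $\varrho$ range over a bounded set of $L^\infty$ functions supported in $B$, and let $\gamma$ range over a compact subset of $(0,\infty)$. For all small $\ve>0$, equation \eqref{st1} has a solution $u=u_\ve[\varrho,\gamma]$ such that $(\varrho,\gamma)\mapsto u$ is continuous from $L^2\times\R$ to $L^\infty$. It belongs to $L^p$ for every $p>2$, and
\begin{gather}
\|u\|_{W^{1,\infty}}+\|\na u\|_{H^1}\les1,\qquad\|u\|_3\les\ve^{-1/4},\label{NS1}\\
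\|u-S\varrho\|_\infty\les\ve^{3/4},\qquad\|\na(u-S\varrho)\|_2\les\ve^{1/2},\qquad\|\na(u-S\varrho)\|_\infty\les\ve.\label{NS2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|u\|_*=\||\xi|^2\hat u\|_{L^2\cap L^\infty}$. This norm controls $\|\hat u\|_1$ and $\|\na u\|_{H^1}$. Using $|\xi|^{-2}*|\xi|^{-2}=C|\xi|^{-1}$ and $u\cdot\na u'=\operatorname{div}(u\otimes u')$, we get
\[
\|\widehat{u\cdot\na u'}\|_{L^2\cap L^\infty}\les\|u\|_*\|u'\|_*.
\]
Also $\|\hat\varrho\|_{L^2\cap L^\infty}\les\|\varrho\|_2$. Write \eqref{st1} as
\begin{equation}\label{Four}
\hat u=\frac{\PP(\xi)\big(\hat\varrho\,e_3-\ve\,\widehat{u\cdot\na u}\big)}{|\xi|^2-i\ve\gamma\xi_3}.
\end{equation}
For small $\ve$, the right side is a contraction on a fixed ball of the norm $\|\cdot\|_*$, and it preserves our symmetry class. The multiplier $|\xi|^2/(|\xi|^2-i\ve\gamma\xi_3)$ has $\gamma$-derivative bounded by $1/(2\gamma)$. Hence the fixed point depends continuously on $(\varrho,\gamma)$.

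For $|\xi|\ge1$, $\hat u$ is bounded in $L^1\cap L^2$. For $|\xi|\le1$,
\[
|\hat u|\les(|\xi|^2+\ve|\xi_3|)^{-1}\le\ve^{-1/4}|\xi|^{-3/2}|\xi_3|^{-1/4}.
\]
On the unit ball, the middle function is in $L^{p'}$ for every $p'<2$, and the last one has $L^{3/2}$ norm $C\ve^{-1/4}$. The $L^p$ assertions follow from the Hausdorff--Young inequality.

Next,
\begin{equation}\label{diffNS}
\Delta(u-S\varrho)=\ve\,\PP\big[(u-\gamma e_3)\cdot\na u\big].
\end{equation}
The bracket is bounded in $L^2\cap L^6$. Hence $\|\na^2(u-S\varrho)\|_{L^2\cap L^6}\les\ve$, which gives the last estimate in \eqref{NS2} and the Lipschitz bound in \eqref{NS1}. It also controls the frequencies $|\xi|\ge1$ in the first two estimates of \eqref{NS2}. For $|\xi|\le1$, \eqref{Four} gives
\[
|\hat u-\widehat{S\varrho}|\les|\xi|^{-2}\min(1,\ve/|\xi|).
\]
Integrating this bound completes the proof.
\end{proof}

\subsection{The traveling waves: proof of Theorem \ref{T2}}

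Let $I$ be as in Lemma \ref{J}. Put $M_0=1+\sup_{a\in I}\|\cJ_a^{-1}(\mu b)\|_\cY$ and
\[
\mathcal D_\ve=I\times\{\zeta\in\cY:\|\zeta\|_\cY\le M_0\}\times[-\ve^{1/2},\ve^{1/2}].
\]
Fix a smooth function $\Theta:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $(a,\zeta,\tau)\in\mathcal D_\ve$ set $\phi=\phi_0+\ve\zeta$ and $\gamma=\gamma_0+\tau$, and define
\begin{equation}\label{rho}
\varrho=N\,\Theta\Big(\frac{r^2\phi}{\ve^4}\Big)\mathbf 1_{s<2}-\frac U{a^2}\,\Theta\Big(-\frac{r^2\phi}{\ve^4}\Big)\mathbf 1_{s<\frac{1+a}2}.
\end{equation}
For small $\ve$, \eqref{sign} shows that $\phi<0$ near $s=2$ and $\phi>0$ near $s=\frac{1+a}2$. So the indicator functions create no jumps. The function $\varrho$ is locally a smooth function of $r^2\phi$, and it vanishes near the axis and near $\p B$. Finally, let
\[
u=u_\ve[\varrho,\gamma],\qquad\cT_\ve(a,\zeta,\tau)=\ve^{-1}\big(\widetilde W[u]-\widetilde W[u_0]\big)\in\cY.
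\]

\begin{lemma}\label{exp}
As $\ve\to0$, uniformly on $\mathcal D_\ve$,
\[
\|\cT_\ve(a,\zeta,\tau)-\cK_a\zeta-\mu b\|_\cY\to0,\qquad\|\varrho-\varrho_0\|_1\les\ve,\qquad\|u-u_0\|_{W^{1,\infty}}\to0,
\]
and $|u_3(0)-W_0(0)|\les\ve^{3/4}$.
\end{lemma}

\begin{proof}
Write $\eta_j=\eta_j[\zeta]$ and $\varrho^\sharp=\sum_jd_j\mathbf 1_{s<R_j+\ve\eta_j(\mu)}$. If $r>\ve$ and $|\phi|\ge2\ve^2$, then $\Theta(\pm r^2\phi/\ve^4)=\mathbf 1_{\pm\phi>0}$.

On $B$ we have $|\phi_0|\gtrsim\min_j|s-R_j|$. Hence, outside the layers $|s-R_j|\le C\ve$, the function $\phi$ has the sign of $\phi_0$ and $|\phi|\ge\ve$. Inside such a layer, the $C^{1/2}$ bound on $\zeta$ gives
\[
\phi=\phi_0'(R_j)\big(s-R_j-\ve\eta_j(\mu)\big)+O(\ve^{3/2}).
\]
It follows that $\varrho=\varrho^\sharp$ outside
\[
\big(B\cap\{r\le\ve\}\big)\cup\bigcup_{j=1}^2\big\{|s-R_j-\ve\eta_j(\mu)|\le C\ve^{3/2}\big\}.
\]
In particular $\|\varrho-\varrho_0\|_1\les\ve$. Lemma \ref{pot} (ii) and (iii) give $\|S(\varrho-\varrho^\sharp)\|_{C^{3/4}(B)}\les\ve^{5/4}$. Combining this with Lemma \ref{pot} (iv), we obtain
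\begin{equation}\label{e1}
\Big\|\ve^{-1}S(\varrho-\varrho_0)-\sum_jd_jS(\eta_j\delta_{R_j})\Big\|_{C^{1/2}(B)}\les\ve^{1/4}.
\end{equation}
The bound on $u_3(0)$ follows from \eqref{e1} and \eqref{NS2}.

Since $\varrho\to\varrho_0$ in $L^2\cap L^6$, we have $S\varrho\to u_0$ in $W^{1,\infty}\cap\dot H^1$. By \eqref{NS2}, the same holds for $u$. Therefore
\[
(u-\gamma e_3)\cdot\na u\to(u_0-\gamma_0e_3)\cdot\na u_0\quad\text{in }L^2.
\]
Comparing \eqref{diffNS} with \eqref{u1}, we see that the gradient of $\ve^{-1}(u-S\varrho)-u_1$ tends to zero in $L^6$. The map $\widetilde W$ annihilates constants. Hence Morrey's inequality and Lemma \ref{corr} give
\[
\ve^{-1}\widetilde W[u-S\varrho]\to\mu b\quad\text{in }\cY.
\]
Together with \eqref{e1}, this proves the expansion of $\cT_\ve$.
\end{proof}

\emph{The fixed point.} Choose $\iota\in\{1,-1\}$ so that $\iota\lambda_a(\cJ_a^{-1}(\mu b))$ is positive at the left endpoint of $I$ and negative at the right endpoint. Let $\Pi$ be the nearest-point projection of $\R$ onto $I$. Define a map $(a,\zeta,\tau)\mapsto(a',\zeta',\tau')$ on $\mathcal D_\ve$ by
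\[
\zeta'=\cJ_a^{-1}\big(\cT_\ve(a,\zeta,\tau)-\cK_a\zeta\big),\qquad a'=\Pi\big(a+\iota\lambda_a(\zeta')\big),\qquad\tau'=u_3(0)-W_0(0).
\]
By Lemma \ref{exp}, $\zeta'-\cJ_a^{-1}(\mu b)\to0$ in $\cY$ uniformly, and $|\tau'|\les\ve^{3/4}$. For small $\ve$ the map therefore sends $\mathcal D_\ve$ into itself.

Fix such an $\ve$. The function $\varrho\in L^2$ depends continuously on $(a,\zeta)$. By Lemma \ref{NS}, $\cT_\ve$ is continuous into $C^0(B)$ and bounded in the Lipschitz norm. Hence it is continuous into $\cY$ and has relatively compact range. The set of all $\cK_a\zeta$ is bounded in $C^{3/4}(B)$, and $\cJ_a^{-1}$ is norm continuous on $I$. Our map is thus continuous and compact. Schauder's theorem provides a fixed point $(a,\zeta,\tau)$.

For small $\ve$, $\iota\lambda_a(\zeta')$ is positive when $a$ is the left endpoint of $I$ and negative when $a$ is the right endpoint. In either case $a'\ne a$. So the fixed point has $a$ in the interior of $I$, and then $a'=a$ forces $\lambda_a(\zeta)=0$. The equation $\zeta'=\zeta$ now reduces to $\zeta=\cT_\ve(a,\zeta,\tau)$. Using also $\tau'=\tau$, we find on $B$
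\[
W[u]-\gamma=\big(W_0-W_0(0)+\ve\zeta\big)+u_3(0)-\gamma_0-\tau=\phi_0+\ve\zeta=\phi.
\]
Thus $\varrho$ is locally a smooth function of $r^2(W[u]-\gamma)$. By \eqref{stream}, equation \eqref{st2} holds, so $(u,\varrho)$ is a traveling wave profile.

\emph{Properties of the profile.} Suppose that $\na u\in H^k$ for some $k\ge1$. By \eqref{W}, $r^2(W[u]-\gamma)$ is in $H^{k+2}_{loc}$ away from the axis, so $\varrho\in H^{k+2}$. Also $(u-\gamma e_3)\cdot\na u\in H^k$. Equation \eqref{st1} then gives $\na u\in H^{k+1}$. By induction, $\na u$ and $\varrho$ belong to every $H^k$. The integral of $\varrho$ is $4\pi M/3+O(\ve)>0$.

On the axis, $u_{0,3}-\gamma_0=\phi_0(|z|)$ has a zero at $z=1$ with derivative $-V/15$. By Lemma \ref{exp}, $u_3-\gamma$ has a nearby zero on the axis with negative derivative. At this point $u=\gamma e_3$. Symmetry and incompressibility give $\na u$ the form stated in (iii).

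\emph{Smallness.} By the scaling of \eqref{Bous}, for every $l>0$,
\[
v^*(x)=\ve l\,u(lx),\qquad\rho^*(x)=\ve l^3\varrho(lx),\qquad c=\ve l\gamma
\]
define a traveling wave with properties (i)--(iii). The norms $\|v^*\|_3\les\ve^{3/4}$ and $\|\rho^*\|_1\les\ve$ do not depend on $l$. The other norms in $\X^m$ carry positive powers of $l$. Choose first $\ve$ and then $l$ small. \qed

\begin{remark}\label{wake}
The wave has infinite energy. Indeed, if $u\in L^2$, then $\widehat{u\cdot\na u}=O(|\xi|)$. By \eqref{Four}, near $\xi=0$ the function $\hat u$ then differs by an $L^2$ function from $\hat\varrho(0)\PP(\xi)e_3/(|\xi|^2-i\ve\gamma\xi_3)$. The latter is not square integrable, since $\hat\varrho(0)\ne0$.
\end{remark}

\subsection{Lower bounds: proof of Theorem \ref{T3}}

Take a wave from Theorem \ref{T2} whose $\X^m$ norm and whose value of $K$ are both less than $\delta/2$. Let $X^*(t,\cdot)$ be the flow of $v^*(x-cte_3)$, and fix $T>0$. By Theorem \ref{T2} (iii),
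\[
\big(\na X^*(T,x^*)\big)^{-\mathsf T}e_3=e^{\sigma T}e_3.
\]
Choose a closed ball $D$ centered at $x^*$, disjoint from the support of $\rho^*$, on which
\[
\big|(\na X^*(T,\cdot))^{-\mathsf T}e_3\big|\ge\tfrac23e^{\sigma T}.
\]
Let $\chi\in C_c^\infty(D)$ be radial about $x^*$ with $\|\chi\|_2=1$. For positive numbers $\alpha_n\to0$ put
\[
f_n=\alpha_n\chi\sin(nz).
\]
Let $v_n^*\in C_c^\infty$ be velocities with $(v_n^*,\rho^*)\to(v^*,\rho^*)$ in $\X^m$. Let $(v^\flat,\rho^\flat)$ be a solution with $C_c^\infty$ data, possibly zero. We consider the solutions $(v_n,\rho_n)$ with data
\begin{equation}\label{data}
(v_n^*,\ \rho^*+f_n)+(v_0^\flat,\rho_0^\flat)(\cdot+ne_3),
\end{equation}
and denote their flows by $X_n$.

\emph{Convergence of the flows.} The sum
\[
(\bar v_n,\bar\rho_n)=(v^*,\rho^*)(x-cte_3)+(v^\flat,\rho^\flat)(t,x+ne_3)
\]
solves \eqref{Bous} up to the cross terms in the two transport nonlinearities. Each cross term is the product of a bounded function vanishing at infinity and an $L^2$ function, translated apart by $ne_3$. These terms tend to zero in $L^1_TL^2$. Lemma \ref{stab} gives $\na(v_n-\bar v_n)\to0$ in $L^2_TL^2$.

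The values of $K$ for the data \eqref{data} are bounded. By Proposition \ref{PLip}, $\na^2(v_n-\bar v_n)$ is bounded in $L^1_TL^{64}$. By interpolation, $v_n-\bar v_n\to0$ in $L^1_TW^{1,\infty}$. Also $v^\flat(t,\cdot+ne_3)\to0$ in $C^1_{loc}$, uniformly on $[0,T]$. It follows that $\na X_n(T,\cdot)\to\na X^*(T,\cdot)$ uniformly on $D$. For large $n$,
\[
\big|(\na X_n(T,\cdot))^{-\mathsf T}e_3\big|\ge\tfrac12e^{\sigma T}\quad\text{on }D.
\]

\emph{Growth of the oscillation.} Let $F_n=f_n\circ X_n(T,\cdot)^{-1}$. For large $n$, the supports of $F_n$ and $\rho_n(T)-F_n$ are disjoint. We have
\[
\na f_n=\alpha_n\big(n\chi\cos(nz)\,e_3+O(1)\big),\qquad(\na F_n)\circ X_n=(\na X_n)^{-\mathsf T}\na f_n.
\]
Since $X_n$ preserves volume, for every $1\le p\le\infty$,
\begin{equation}\label{grow}
\|\na\rho_n(T)\|_p\ge\|\na F_n\|_p\ge\big(\tfrac12-o(1)\big)e^{\sigma T}\|\na f_n\|_p,\qquad\|\na f_n\|_p\simeq n\alpha_n.
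\end{equation}

\emph{Proof of (ii).} Take $(v^\flat,\rho^\flat)=0$ and $\alpha_n=n^{-1/2}$. Then $f_n\to0$ in $L^1\cap L^\infty$, so $K\le\delta$ for large $n$. Moreover $\|\na f_n\|_p\to\infty$, so $\|\na\rho_n(0)\|_p=(1+o(1))\|\na f_n\|_p$. The claim follows from \eqref{grow}.

\emph{Proof of (i).} Take $\alpha_n=\beta n^{-m}$. Since $\|\chi\|_2=1$,
\[
\limsup_{n\to\infty}\big(\|f_n\|_{H^m}+\|f_n\|_1\big)\le C\beta,
\]
with $C$ depending only on $m$. Fix $\beta=\delta/(4C)$. Then $\|(v_n^*,\rho^*+f_n)\|_{\X^m}<\delta$ for large $n$. We also have
\[
\|F_n\|_2=\|f_n\|_2=(2^{-1/2}+o(1))\alpha_n,\qquad\|\na f_n\|_2=(2^{-1/2}+o(1))n\alpha_n.
\]
By interpolation and \eqref{grow}, for large $n$,
\begin{equation}\label{growm}
\|\na^m\rho_n(T)\|_2\ge\|\na^mF_n\|_2\gtrsim\frac{\|\na F_n\|_2^m}{\|F_n\|_2^{m-1}}\ge\frac\beta2\Big(\frac{e^{\sigma T}}2\Big)^m.
\end{equation}
The constants do not depend on $T$. Taking $(v^\flat,\rho^\flat)=0$ proves (i).

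\emph{Proof of (iii).} For an integer $k\ge1$, let $\mathcal C_k\subset\X^m$ be the set of data such that
\[
\|\na^m\rho(t)\|_2\le k\Lambda(t)\qquad\text{for all }t\ge k.
\]
By Lemma \ref{stab}, $\rho(t)\in L^2$ depends continuously on the data. Hence $\mathcal C_k$ is closed, by weak lower semicontinuity of the norm.

Suppose that $\mathcal C_k$ has an interior point. By density, it contains a ball of some radius $\delta>0$ centered at $C_c^\infty$ data $(v_0^\flat,\rho_0^\flat)$. Apply the construction of (i) with this $\delta$ and this $(v^\flat,\rho^\flat)$. Translated back by $ne_3$, the data \eqref{data} lie in that ball for large $n$. By \eqref{growm}, $\kappa e^{m\sigma T}\le k\Lambda(T)$ for every $T\ge k$. This contradicts the assumption on $\Lambda$.

Each $\mathcal C_k$ is therefore closed and nowhere dense. The set in (iii) is the complement of $\bigcup_k\mathcal C_k$, and Baire's theorem completes the proof. \qed

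\end{document}
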